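\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\one}{\mathbf1}
\newcommand{\bx}{\overline{\square}}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\letop}{\mathrm{l\acute et}}
\newcommand{\detop}{\mathrm{d\acute et}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\dNis}{\mathrm{dNis}}
\newcommand{\ltr}{\mathrm{ltr}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\id}{\mathrm{id}}
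\newcommand{\DM}{\mathrm{DM}}
\newcommand{\logDM}{\mathrm{logDM}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\lCor}{\operatorname{lCor}}
\newcommand{\lSm}{\operatorname{lSm}}
\newcommand{\Shv}{\operatorname{Shv}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Logarithmic Suslin rigidity from a single correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of logarithmic Suslin rigidity over an arbitrary
field, for sheaves and for unbounded complexes with log transfers. The
theorem was conjectured by Binda, Park, and \O stv\ae r and proved by
Chen. The transpose of \(z\mapsto z^n\) is a log correspondence of the
projective line marked at \(1\). It multiplies the cycle
\([\infty]-[0]\) by \(n\), and by Nisnevich excision it acts invertibly
on the reduced motive of \(\Pp^1-\{1\}\). This reduces both forms of
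the theorem to ordinary rigidity. The argument also works in the
dividing Nisnevich topology. There it identifies effective logarithmic
motives with Voevodsky's effective motives for prime-to-characteristic
torsion coefficients, without resolution of singularities.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:introduction}

The affine line is contractible in Voevodsky's category of motives. In
the logarithmic category of Binda, Park, and \O stv\ae r, one contracts
the marked projective line \(\bx=(\Pp^1,\{\infty\})\) instead, and the
affine line has a nonzero reduced motive \cite{BPO}. More generally,
the motive of a log scheme \(X\) can differ from that of its interior
\(X^\circ\), the open set on which the log structure is trivial.
Logarithmic rigidity comes down to showing that torsion coefficients
prime to the characteristic do not see this difference.

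Throughout, \(k\) is an arbitrary field. The categories below are
recalled in Section~\ref{sec:definitions}.

\subsection{Sheaf and derived rigidity}

Let \(\eta^*\) restrict a sheaf with log transfers to the small
\'etale site \(k_\et\), and let \(\eta_\sharp\) be its left adjoint.
The next two statements are Conjectures~8.5.9 and~8.5.8 of \cite{BPO}.
They were first proved by Chen \cite[Theorems~2.1 and~2.2]{Chen}.

\medskip
\noindent\textbf{Sheaf rigidity (Theorem~\ref{thm:sheaf}).}
A strictly \(\bx\)-invariant log \'etale sheaf \(F\) with log
transfers satisfies \(\eta_\sharp\eta^*F\simeq F\) as soon as its
sections are locally torsion of order invertible in \(k\).

\medskip
\noindent\textbf{Derived rigidity (Theorem~\ref{thm:derived}).}
If the ring \(R\) is killed by an integer invertible in \(k\), then
\[
 D(k_\et,R)\simeq\DM_\et^\eff(k,R)\simeq
 \logDM_{\detop}^\eff(k,R)\simeq\logDM_{\letop}^\eff(k,R).
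\]
Our proof also gives
\(\DM_\Nis^\eff(k,R)\simeq\logDM_{\dNis}^\eff(k,R)\) for such \(R\),
which appears to be new.

\medskip
We deduce both theorems from one statement with arbitrary coefficients.

\medskip
\noindent\textbf{Boundary divisibility (Theorem~\ref{thm:boundary}).}
An integer \(n\) that is invertible in \(k\) acts invertibly on the
cone of \(M(X^\circ)\to M(X)\), for every log smooth \(X\).

\medskip
The essential case is \(X=(\Pp^1,\{1\})\simeq\bx\). The power map
\(z\mapsto z^n\) is a Nisnevich neighborhood of the marked point, and
its transpose inverts the resulting excision isomorphism. So the
transpose is an automorphism of the cone, which is a shift of the
reduced motive of \(\Pp^1-\{1\}\simeq\A^1\). The power map is totally
ramified at \(0\) and \(\infty\), so this automorphism multiplies
\([\infty]-[0]\) by \(n\). Hence that class is divisible by \(n\), and
multiplication on \(\A^1\) carries the divisibility over to the whole
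reduced motive.

\subsection{Earlier work}

Chen treats sheaves and complexes by separate arguments. For sheaves he
works over a perfect field, with the homotopy \(t\)-structure and the
purity theorem of Binda and Merici \cite{BM}. He then reaches general
fields through Vidal's topological invariance of the log \'etale site
\cite{Vidal}. For complexes he constructs an equivariant cohomology
class on the homotopy orbits of \(\Pp^1\) under \(\mu_n\). He controls
it by Merici's calculation of \(\pi_1M(\Pp^1)\) \cite{Merici}, extracts
roots in the ground field, and descends \cite[\S\S4--6]{Chen}. None of
these tools is needed here, and the ground field never changes.

The new step is Lemma~\ref{lem:transpose} and its use in
Proposition~\ref{prop:line}. The surrounding steps have precedents.
The power map and the points \(0,1,\infty\) occur in
\cite[Propositions~4.4 and~6.2]{Chen}, where the group \(\mu_n\) is
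exploited rather than the transpose. The use of multiplication on
\(\A^1\), the removal of the boundary one component at a time, and the
final reduction to ordinary rigidity follow \cite[\S6]{Chen}, and we
include their proofs. The common \'etale neighborhood in
Section~\ref{sec:removal} goes back to Morel and Voevodsky \cite{MV}.
Splitting a correspondence into a graph and a part that misses a closed
subset is a device from Voevodsky's theory of presheaves with transfers
\cite[Lectures~11 and~21]{MVW}.

The model for Theorem~\ref{thm:boundary} is Weibel's theorem that
\(n\) is invertible on the groups \(NK_*\) of a \(\Z[1/n]\)-algebra
\cite{Weibel}. There are analogues for reciprocity sheaves
\cite[Theorem~3.5]{BCKS} and for motives with modulus in
characteristic zero \cite{Matsumoto}. Burghardt proves that \(n\) is
invertible on the reduced affine line in \(\Pp^1\)-stable motivic
spectra over a \(\Z[1/n]\)-scheme \cite{Burghardt}. He also uses
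Nisnevich excision and the class \([\infty]-[0]\). His proof needs no
transfers, but it ends by cancelling a factor \(\Pp^1\), which is not
invertible in the effective category. Park's log \'etale rigidity
theorem likewise concerns \(\Pp^1\)-stable motives without transfers
\cite[\S9]{Park}.

Section~\ref{sec:definitions} lists the results that we quote. They
are the foundations of \cite{BPO} and ordinary rigidity.
Section~\ref{sec:boundary} proves boundary divisibility, and
Sections~\ref{sec:sheaf} and~\ref{sec:derived} deduce the two rigidity
theorems.

\section{Categories and statements}\label{sec:definitions}

\subsection{Log correspondences and topologies}

We keep the conventions of \cite{BPO}. The objects of \(\lSm/k\) are
the separated fine and saturated log schemes of finite type that are
log smooth over \(k\). The underlying scheme \(\underline X\) of such
an object is normal, and \(X^\circ\) is smooth and dense in it. Smooth
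schemes are given the trivial log structure. Put \(C=(\A^1,\{0\})\).

The group \(\lCor_k(X,Y)\) has as a basis the \emph{admissible}
integral closed subschemes \(Z\subset\underline X\times\underline Y\)
that are finite and surjective over a component of \(\underline X\).
Admissibility asks that the projection from the normalization of \(Z\)
to \(Y\) be a log morphism, for the log structure pulled back from
\(X\). It is automatic when \(Y\) has trivial log structure. A log
correspondence \(\alpha\) restricts to a finite correspondence
\(\alpha^\circ\in\Cor_k(X^\circ,Y^\circ)\). The assignment
\(\alpha\mapsto\alpha^\circ\) is a faithful functor, so identities may
be verified on interiors \cite[Definition~2.1.1 and \S2.3]{BPO}.

Let \(t\) be the dividing Nisnevich, dividing \'etale, or log \'etale
topology, written \(\dNis\), \(\detop\), \(\letop\). Put \(t_0=\Nis\)
in the first case and \(t_0=\et\) in the others. The small \(t\)-site
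of a smooth scheme is its ordinary \(t_0\)-site. Passage to interiors
preserves fiber products and turns \(t\)-covers into \(t_0\)-covers.
Every \(t\)-cover has a finite refinement \cite[\S3.2]{BPO}.

\subsection{Effective motives}

Fix a commutative ring \(R\). Let \(\Shv_t^\ltr(k,R)\) be the category
of \(t\)-sheaves of \(R\)-modules with log transfers, and let \(h(X)\)
be the sheafification of \(\lCor_k(-,X)\otimes R\). The category
\(\logDM_t^\eff(k,R)\) is the quotient of the unbounded derived
category \(D(\Shv_t^\ltr(k,R))\) by the localizing subcategory
generated by the cones of the maps \(h(X\times\bx)\to h(X)\). Write
\(M(X)\) for the image of \(h(X)\), and put \(\one=M(\Spec k)\). The
same construction with smooth schemes, finite correspondences, \(t_0\),
and \(\A^1\) gives \(h^\ord(U)\) and
\(M^\ord(U)\in\DM_{t_0}^\eff(k,R)\). In both categories the
represented motives generate under shifts, cones, and sums.

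For an open \(V\subset X\), the map \(\lCor_k(-,V)\to\lCor_k(-,X)\) is
an inclusion of bases, so \(h(V)\) is a subsheaf of \(h(X)\). Write
\(M(X/V)\) for the motive of \(h(X)/h(V)\), and put
\(Q(X)=M(X/X^\circ)\). A log correspondence \(X\to Y\) sends
\(h(X^\circ)\) into \(h(Y^\circ)\). Thus \(Q\) is an additive functor
on log correspondences, and the triangle
\begin{equation}\label{eq:triangle}
 M(X^\circ)\longrightarrow M(X)\longrightarrow Q(X)
 \longrightarrow M(X^\circ)[1]
\end{equation}
is natural for them.

We quote five facts from \cite{BPO}.
\begin{enumerate}
\item \emph{Products.} The category \(\logDM_t^\eff(k,R)\) is tensor
triangulated, and \(M(X)\otimes M(Y)\simeq M(X\times Y)\)
\cite[\S\S5.2--5.3]{BPO}.
\item \emph{Excision.} If \(g:X'\to X\) is strict \'etale and is an
isomorphism over the reduced complement of the open \(V\), then
\(M(X'/g^{-1}V)\to M(X/V)\) is an isomorphism
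\cite[Proposition~5.2.10]{BPO}.
\item \emph{Toric resolution.} Every \(X\) has a log blow-up \(Y\) that
is covered by opens admitting strict \'etale maps to products
\(C^r\times\A^s\). One has \(Y^\circ=X^\circ\) and \(M(Y)\simeq M(X)\)
\cite[Proposition~A.10.2, Lemma~A.5.10, and \S5.2]{BPO}.
\item \emph{Cohomology.} A sheaf \(F\in\Shv_t^\ltr(k,R)\) is called
\emph{strictly \(\bx\)-invariant} if the maps
\(H_t^i(X,F)\to H_t^i(X\times\bx,F)\) are bijective for all \(X\) and
\(i\). In that case \(\Hom(M(X),F[i])=H_t^i(X,F)\), naturally in \(X\)
\cite[Proposition~4.3.2 and \S5.2]{BPO}.
\item \emph{Restriction.} The functor \(\lambda^*\) restricting sheaves
with log transfers to smooth schemes is exact and preserves sums. On
derived categories it has a left adjoint \(\mathrm L\lambda_\sharp\),
which sends \(h^\ord(U)\) to \(h(U)\) \cite[\S4.3]{BPO}.
\end{enumerate}

\subsection{Statements}

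A sheaf on \(k_\et\) carries unique transfers, and all morphisms of
such sheaves respect them \cite[Lecture~6]{MVW}. For
\(t=\detop,\letop\), let \(\eta_\sharp\) be left adjoint to the
restriction \(\eta^*\) from \(\Shv_t^\ltr(k,R)\) to sheaves on
\(k_\et\). It is exact by Lemma~\ref{lem:small} below. Let
\(\rho_\sharp\) be the corresponding left adjoint for ordinary \'etale
sheaves with transfers.

\begin{theorem}[Sheaf rigidity {\cite[Conjecture~8.5.9]{BPO}}]
\label{thm:sheaf}
Let \(F\) be a strictly \(\bx\)-invariant log \'etale sheaf with log
transfers over \(k\). Assume that every section of \(F\) is locally
annihilated by some integer invertible in \(k\). Then the counit
\(\eta_\sharp\eta^*F\to F\) is an isomorphism, compatible with any
action of a coefficient ring.
\end{theorem}

\begin{theorem}[Derived rigidity {\cite[Conjectures~1.3.3 and~8.5.8]{BPO}}]
\label{thm:derived}
Assume that \(nR=0\) for an integer \(n>0\) invertible in \(k\).
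\begin{enumerate}
\item[(a)] For \(t=\dNis,\detop,\letop\), the functor
\(\mathrm L\lambda_\sharp\) induces an equivalence
\[
 I_t:\DM_{t_0}^\eff(k,R)\xrightarrow{\sim}\logDM_t^\eff(k,R).
\]
Its inverse \(J_t\) takes \(M(X)\) to \(M^\ord(X^\circ)\). These
equivalences commute with the change of topology from \(\detop\) to
\(\letop\).
\item[(b)] For \(t=\detop,\letop\), the functor
\(\eta_\sharp:D(k_\et,R)\to\logDM_t^\eff(k,R)\) is an equivalence.
\end{enumerate}
\end{theorem}

Say that \(n\) is \emph{invertible on} an object \(E\) if
\(n\cdot\id_E\) is an automorphism. This property passes from \(E\) to
\(E\otimes E'\), and from two vertices of a distinguished triangle to
the third.

\begin{theorem}[Boundary divisibility]\label{thm:boundary}
Let \(R\) be any commutative ring, let \(t=\dNis,\detop\), or
\(\letop\), and let \(n>0\) be invertible in \(k\). Then \(n\) is
invertible on \(Q(X)\) for every \(X\in\lSm/k\).
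\end{theorem}

\subsection{The small \'etale site}

Let \(\pi_0X\) be the finite \'etale \(k\)-scheme of connected
components of \(\underline X\), so that \(\underline X\to\pi_0X\) has
geometrically connected fibers. Normality gives
\(\pi_0X^\circ=\pi_0X\). For a sheaf \(G\) on \(k_\et\) and a smooth
scheme \(U\), one has \(H^0_\et(U,G)=G(\pi_0U)\).

\begin{lemma}\label{lem:small}
For \(t=\detop,\letop\) one has \(\eta_\sharp G=G\circ\pi_0\), and the
counit at \(X\) is the pullback \(F(\pi_0X)\to F(X)\). In particular
\(\eta_\sharp\) is exact and \(\lambda^*\eta_\sharp=\rho_\sharp\).
\end{lemma}

\begin{proof}
Let \(T\) be finite \'etale over \(k\). The basis of \(\lCor_k(X,T)\)
consists of the connected components of the normal scheme
\(\underline X\times T\). These are the inverse images of the points of
\(\pi_0X\times T\), so \(\Cor_k(\pi_0X,T)=\lCor_k(X,T)\). Thus
\(\pi_0\) is left adjoint to the inclusion of finite \'etale schemes in
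the category of log correspondences. On presheaves with transfers,
\(G\mapsto G\circ\pi_0\) is therefore left adjoint to restriction, with
the stated counit. If \(G\) is a sheaf, then so is \(G\circ\pi_0\),
because its value on \(X\) is \(H^0_\et(X^\circ,G)\). This proves the
formula. It shows that the left adjoint \(\eta_\sharp\) is also left
exact. The same argument on smooth schemes gives
\(\rho_\sharp G=G\circ\pi_0\).
\end{proof}

The last quoted result concerns only ordinary schemes.

\begin{theorem}[Ordinary rigidity]\label{thm:ordinary}
Let \(n>0\) be invertible in \(k\).
\begin{enumerate}
\item[(a)] If \(H\) is an \(\A^1\)-invariant \'etale sheaf with
transfers and \(nH=0\), then \(H\) is pulled back from \(k_\et\). That
is, \(H(\pi_0U)\to H(U)\) is bijective for every smooth \(U\)
\cite[Theorem~4.4]{SV}, \cite[Theorem~7.20]{MVW}.
\item[(b)] If \(nR=0\), then
\(\rho_\sharp:D(k_\et,R)\to\DM_\et^\eff(k,R)\) is an equivalence of
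unbounded categories \cite[Theorem~4.5.2]{CD}.
\end{enumerate}
\end{theorem}

\section{Divisibility along the boundary}\label{sec:boundary}

In this section \(R\) and \(t\) are arbitrary, and \(n>0\) is
invertible in \(k\).

\subsection{The transposed power map}

Let \(z\) be the coordinate on \(\Pp^1\), and put
\[
 B=(\Pp^1,\{1\}),\qquad A=B^\circ=\Pp^1-\{1\}.
\]
The function \(z/(z-1)\) identifies \(B\) with \(\bx\) and \(A\) with
\(\A^1\). It takes the points \(z=0\) and \(z=\infty\) to \(0\) and
\(1\). Consider the curve
\[
 \tau=\{(w,z):z^n=w\}\subset\Pp^1\times\Pp^1.
\]
It is isomorphic to the \(z\)-line, and it is finite flat over the
\(w\)-line. The marking \(w=1\) pulls back to the reduced divisor
\(z^n=1\), which contains the marking \(z=1\). Hence \(\tau\) is
admissible, and \(\tau\in\lCor_k(B,B)\). Its fibers over \(w=0\) and
\(w=\infty\) give
\begin{equation}\label{eq:fibers}
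 \tau^\circ\circ[0]=n[0],\qquad
 \tau^\circ\circ[\infty]=n[\infty]
 \qquad\text{in }\Cor_k(\Spec k,A).
\end{equation}

\begin{lemma}\label{lem:transpose}
The map \(Q(\tau):Q(B)\to Q(B)\) is an isomorphism.
\end{lemma}

\begin{proof}
Put \(\varphi(y)=1+y+\cdots+y^{n-1}\). Let \(W\) be the open log
subscheme of \(B\), with coordinate \(y\), obtained by removing \(0\),
\(\infty\), and the zeros of \(\varphi\). It contains the marked point,
since \(\varphi(1)=n\ne0\). Define
\[
 j,f:W\longrightarrow B,\qquad j(y)=y,\qquad f(y)=y^n.
\]
On \(W\) we have \(y^n-1=(y-1)\varphi(y)\), and both \(\varphi(y)\) and
\(ny^{n-1}\) are units. So \(f\), like \(j\), is strict \'etale and is
an isomorphism over the marked point. By excision, \(Q(f)\) and
\(Q(j)\) are isomorphisms.

The composite \(\tau\circ f\) is the divisor of
\[
 z^n-y^n=(z-y)\,\psi(y,z),\qquad
 \psi(y,z)=z^{n-1}+z^{n-2}y+\cdots+y^{n-1}.
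\]
The first factor defines the graph of \(j\). The second is monic in
\(z\), so its divisor \(\sigma\) is finite over \(\underline W\).
Since \(\psi(y,1)=\varphi(y)\) is a unit on \(W\), this divisor does
not meet \(z=1\). Thus \(\sigma\in\lCor_k(W,A)\), and
\[
 \tau\circ f=j+\iota\circ\sigma,
\]
where \(\iota:A\to B\) is the inclusion. The last summand maps \(h(W)\)
into \(h(A)\), so it induces zero on \(Q\). Therefore
\(Q(\tau)Q(f)=Q(j)\), and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:line}
The integer \(n\) is invertible on \(Q(\bx)\).
\end{proposition}

\begin{proof}
Put \(N=Q(B)[-1]\). Since \(M(B)\simeq\one\), the triangle
\eqref{eq:triangle} becomes
\[
 N\xrightarrow{\ i\ }M(A)\xrightarrow{\ p\ }\one\longrightarrow N[1],
\]
where \(p\) is the structure map. The point \([0]\) splits \(p\), so
there is a map \(r:M(A)\to N\) with \(ri=\id\) and \(ir=\id-[0]p\).
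By Lemma~\ref{lem:transpose} and the naturality of the triangle,
\(\theta=Q(\tau)[-1]\) is an automorphism of \(N\) satisfying
\(i\theta=M(\tau^\circ)\,i\).

Let \(\delta=[\infty]-[0]:\one\to M(A)\). As \(p\delta=0\), we can
write \(\delta=i\delta'\). Equation \eqref{eq:fibers} gives
\(i\theta\delta'=n\,i\delta'\), and hence \(\theta\delta'=n\delta'\).
It follows that
\[
 \delta=n\varepsilon,\qquad\text{where }
 \varepsilon=i\,\theta^{-1}\delta'.
\]
Multiplication on \(\A^1\simeq A\) induces
\(\mu:M(A)\otimes M(A)\to M(A)\). Its unit is the point \(z=\infty\)
and its zero is the point \(z=0\). Thus
\(\mu(\id\otimes\delta)=\id-[0]p=ir\), and
\[
 \id_N=r(ir)i=n\cdot r\,\mu(\id\otimes\varepsilon)\,i.
\]
So \(n\) is invertible on \(N\), and hence on \(Q(\bx)\simeq N[1]\).
\end{proof}

\subsection{Passage to an arbitrary boundary}\label{sec:removal}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
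By toric resolution we may assume that \(X\) has a finite cover by
opens with strict \'etale maps to products \(C^r\times\A^s\). If
\(X=U\cup V\) is an open cover, excision for \(X\) and for \(X^\circ\)
gives a triangle
\[
 Q(U\cap V)\longrightarrow Q(U)\oplus Q(V)\longrightarrow Q(X)
 \longrightarrow Q(U\cap V)[1].
\]
Induction on the number of opens therefore reduces us to the case where
there is a strict \'etale map \(X\to C^r\times\A^s\).

Now use induction on \(r\). If \(r=0\), then \(Q(X)=0\). Otherwise
write the target as \(C\times T\), and let \(x\) be the coordinate on
\(C\). Let \(Z\) be the divisor \(x=0\) of \(\underline X\), with the
log structure pulled back from \(T\). The open \(X-Z\) has interior
\(X^\circ\) and is strict \'etale over \(C^{r-1}\times\A^{s+1}\). In
view of the triangle
\[
 Q(X-Z)\longrightarrow Q(X)\longrightarrow M\bigl(X/(X-Z)\bigr)
 \longrightarrow Q(X-Z)[1],
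\]
it remains to show that \(n\) is invertible on \(M(X/(X-Z))\).

Both \(X\) and \(C\times Z\) are strict \'etale over \(C\times T\). In
their fiber product, the locus \(x=0\) has underlying scheme
\(\underline Z\times_{\underline T}\underline Z\), in which the
diagonal is open and closed. Delete the rest of this locus. The
resulting log scheme is strict \'etale over both \(X\) and
\(C\times Z\), and both maps are isomorphisms over \(x=0\). Two
applications of excision and the product formula give
\[
 M\bigl(X/(X-Z)\bigr)\simeq
 M\bigl((C\times Z)/(\Gm\times Z)\bigr)\simeq Q(C)\otimes M(Z).
\]
Finally, \(C\) is an open neighborhood of the marked point of
\((\Pp^1,\{0\})\simeq\bx\), so \(Q(C)\simeq Q(\bx)\) by excision.
Proposition~\ref{prop:line} completes the proof.
\end{proof}

\section{Rigidity for sheaves}\label{sec:sheaf}

\begin{proof}[Proof of Theorem~\ref{thm:sheaf}]
Regard \(F\) as a sheaf of abelian groups, and take \(R=\Z\) and
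\(t=\letop\). Since covers have finite refinements, each section of
\(F\) is annihilated by a single integer invertible in \(k\). Strict
invariance and the triangle \eqref{eq:triangle} give an exact sequence
\[
 0\longrightarrow\Hom(Q(X),F)\longrightarrow F(X)\longrightarrow
 F(X^\circ)\longrightarrow\Hom(Q(X),F[1]).
\]
By Theorem~\ref{thm:boundary}, neither Hom group contains a nonzero
element annihilated by an integer invertible in \(k\). Every element of
\(F(X)\) and \(F(X^\circ)\) is so annihilated. Hence the first Hom
group and the last arrow are zero, and
\begin{equation}\label{eq:interior}
 F(X)\xrightarrow{\sim}F(X^\circ)\qquad(X\in\lSm/k).
\end{equation}

Taking \(X=U\times\bx\) with \(U\) smooth gives
\(F(U)\simeq F(U\times\bx)\simeq F(U\times\A^1)\). Thus
\(H=\lambda^*F\) is an \(\A^1\)-invariant \'etale sheaf with transfers.
So is \(H[n]=\ker(n:H\to H)\), for every \(n\) invertible in \(k\).
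Apply Theorem~\ref{thm:ordinary}(a) to these subsheaves and take the
union over \(n\). We obtain \(F(\pi_0U)\simeq F(U)\) for every smooth
\(U\).

For \(U=X^\circ\), this says that the composite
\(F(\pi_0X)\to F(X)\to F(X^\circ)\) is bijective. The second arrow is
bijective by \eqref{eq:interior}, and therefore so is the first. By
Lemma~\ref{lem:small}, the first arrow is the counit. It is a pullback
map of \(F\), so it commutes with any coefficient action.
\end{proof}

\section{Rigidity for unbounded complexes and proper generators}
\label{sec:derived}

\begin{proof}[Proof of Theorem~\ref{thm:derived}]
On \(Q(X)\) the integer \(n\) is both zero and invertible. Hence
\(Q(X)=0\), that is,
\begin{equation}\label{eq:open}
 M(X^\circ)\xrightarrow{\sim}M(X)\qquad(X\in\lSm/k).
\end{equation}
In particular \(M(U\times\A^1)\simeq M(U\times\bx)\simeq M(U)\) for
smooth \(U\). So \(\mathrm L\lambda_\sharp\) descends to a functor
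\(I_t\) on motives.

For smooth \(U\) we have \(\lCor_k(U,X)=\Cor_k(U,X^\circ)\), so
\(\lambda^*h(X)=h^\ord(X^\circ)\). The functor \(\lambda^*\) therefore
carries the projection \(h(X\times\bx)\to h(X)\) to the projection
\(h^\ord(X^\circ\times\A^1)\to h^\ord(X^\circ)\). It descends to a
functor \(J_t\) with \(J_tM(X)=M^\ord(X^\circ)\).

The unit and counit of the adjunction descend to transformations
\(\id\to J_tI_t\) and \(I_tJ_t\to\id\). The first is the identity on
\(M^\ord(U)\), and the second is the isomorphism \eqref{eq:open} on
\(M(X)\). These objects generate, and both functors are triangulated
and preserve sums. Thus \(I_t\) and \(J_t\) are inverse equivalences.
Log \'etale sheafification does not alter the restriction of a dividing
\'etale sheaf to smooth schemes. Hence the functors \(J_t\), and so
their inverses, commute with the change of topology. This proves (a).

For (b), Lemma~\ref{lem:small} gives \(J_t\eta_\sharp=\rho_\sharp\).
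This is an equivalence by Theorem~\ref{thm:ordinary}(b). Since \(J_t\)
is an equivalence, so is \(\eta_\sharp\).
\end{proof}

We also recover \cite[Theorem~2.4]{Chen}.

\begin{corollary}[Proper generators {\cite[Conjecture~8.6.3]{BPO}}]
Under the hypothesis of Theorem~\ref{thm:derived}, and for
\(t=\detop,\letop\), the motives of finite \'etale \(k\)-schemes
generate \(\logDM_t^\eff(k,R)\) as a localizing subcategory. The
subcategory generated by log schemes with proper underlying scheme is
therefore the whole category, and \(J_t\) identifies it with
\(\DM_\et^\eff(k,R)\).
\end{corollary}

\begin{proof}
The free sheaves on finite \'etale schemes \(T\) generate
\(D(k_\et,R)\), and the equivalence \(\eta_\sharp\) sends them to the
motives \(M(T)\).
\end{proof}

\begin{remark}[Scope of the argument]
The transpose of the power map is not admissible for a marking at a
ramified point \cite[Remark~8.4.2]{BPO}. Placing the marking at
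\(z=1\) avoids this difficulty and leaves the two ramified points in
the interior, where they produce the factor \(n\). The proof depends on
transfers and makes no claim about motives without them. Chen's
comparison of the two \'etale topologies for non-torsion coefficients
and his results on spectra are separate from the rigidity theorem, and
we do not reprove them.
\end{remark}

\end{document}
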